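\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Inferential Privacy Guarantees for Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the records in a database are correlated, a differentially private computation can reveal much more about an individual than its privacy parameter suggests. Ghosh and Kleinberg asked which prior distributions prevent this, and gave answers for positively affiliated priors and for priors satisfying a Dobrushin-type condition. We answer the question for all priors over finite alphabets, up to a polynomial and a logarithm, against adversaries who may have side information about individual records. We assume no underlying graph, no Markov property, and no lower bound on probabilities.

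There are two main results. The first shows that pairwise correlations suffice to control every mechanism. If each record has total influence at most $\chi$ on the marginals of the records, under any side information, then $\eps$-differential privacy implies inferential privacy $O(\chi^2\sqrt{\eps}\log n)$. The second is a characterization. Let $W$ be the largest Wasserstein-1 distance by which changing one record moves the conditional distribution of the database. Then the factor by which correlations degrade privacy lies between $W$ and $O(W^3\log n)$. Both results extend to $(\eps,\delta)$-privacy, where they become independent of the number of records $n$; in the second, $\log n$ is replaced by $\log\log(1/\delta)$. The proofs rest on a new comparison theorem of Dobrushin type, which applies to any distribution of bounded susceptibility.
\end{abstract}

\section{Introduction}\label{sec:intro}

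Differential privacy~\cite{DMNS} limits the effect that one person's record can have on the output of a computation. It does not, by itself, limit what the output says about that person. The records of her relatives, friends and neighbors also carry information about her, and a mechanism is free to combine small amounts of evidence from all of them. Anyone who sets a privacy parameter for genetic or social data therefore needs to know how much protection survives the correlations.

\paragraph{Inferential privacy.}
A mechanism is $\nu$-\emph{inferentially private} if seeing its output changes an adversary's odds between two values of a record by a factor of at most $e^\nu$. The goal goes back to Dalenius~\cite{Dal}. If the adversary believes the records to be independent, then $\eps$-differential privacy gives $\nu=\eps$~\cite{KS}. If he believes all $n$ records to be equal, it gives only $\nu=n\eps$, and no useful mechanism protects against all beliefs at once~\cite{DN}.

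Ghosh and Kleinberg~\cite{GK} asked what separates these two kinds of priors. They proved that for positively affiliated priors on bits, the worst mechanism is the one that adds Laplace noise to the sum. They also proved that $\nu=O(\eps)$ under a multiplicative form of Dobrushin's uniqueness condition. Both hypotheses are restrictive. The first excludes all negative correlation, and the second fails if the database contains a single pair of identical twins, although the twins lose only a factor of two. This paper gives counterparts of both theorems for every prior.

\paragraph{Two measures of correlation and their privacy consequences.}
Suppose the adversary has some side information about individual records. Compare the distributions of the database given two different values of one person's record. We can measure their difference by summing, over all records, the change in that record's marginal. We can also measure it by the expected number of records that disagree in the best coupling. The worst-case values of these quantities are the \emph{susceptibility} $\chi$ and the \emph{coupling constant} $W$. Always $\chi\le W$.

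Each gives a lower bound on the privacy loss. As $\eps\to0$, some noisy count leaks about $\chi\eps$, and some differentially private mechanism leaks about $W\eps$. It is much less clear that they should give upper bounds, because both are averages, while inferential privacy constrains even very unlikely outputs. For example, suppose that if Alice's bit is $0$ then all bits are $0$, and that if it is $1$ then the other bits are all $1$ with probability $1/n$ and all $0$ otherwise. Changing Alice's bit changes fewer than two records on average, yet the noisy sum leaks at least $\eps n-\ln n$ about her.

In this example the danger can be detected elsewhere: changing anyone else's bit moves almost the whole database, so $\chi\ge n-1$. Our results say that it can always be detected in this way. If a mechanism leaks a lot, even on a rare event, then some record has a large average effect under some side information.

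\paragraph{Our results.}
The following bounds hold for every prior on a finite alphabet, whenever they are at most $1$. The implied constants are absolute.

Our first result (Theorem~\ref{thm:chi}) uses only pairwise correlations. Every $\eps$-differentially private mechanism has inferential privacy
\[
\nu=O\big(\chi^2\sqrt{\eps}\,\log n\big).
\]
Since $\chi$ is the rate at which noisy counts leak, this is an approximate form of the theorem that noisy sums are the worst mechanisms. It requires neither positive affiliation nor binary data.

Our second result (Theorem~\ref{thm:W}) is linear in $\eps$:
\[
\nu=O\big(\chi^2W\,\eps\log n\big).
\]
So the factor by which correlations degrade the guarantee lies between $W$ and $O(W^3\log n)$. In particular, it is polylogarithmic in $n$ if and only if $W$ is.

Both theorems cover $(\eps,\delta)$-differentially private mechanisms, whose analysis was left open in~\cite{GK}. For $\delta>0$ the bounds do not depend on $n$; the second becomes $O(\chi^2W\eps\log\log(1/\delta))$. This yields an exact equivalence: a family of priors admits a guarantee of the kind in Corollary~\ref{cor:char}(b), uniformly in the size of the population, if and only if $W$ is bounded on the family. We do not know whether the logarithms and exponents in our bounds are necessary. On the priors treated in~\cite{GK}, the bounds given there for $\delta=0$ are sharper.

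\paragraph{Techniques.}
After seeing the output, the adversary's posterior is the prior reweighted by $e^f$, where $f$ is an arbitrary $\eps$-Lipschitz function. We must show that this changes no single marginal by much. Dobrushin's method~\cite{Dob} needs a contraction, which we do not have. Nor can we turn on $f$ gradually and argue that correlations stay weak. Even for independent fair bits, $f=\eps\,|\sum_i x_i-n/2|$ produces a posterior with two phases.

Instead we reduce protecting every individual to protecting most of them. A concentration argument shows that, under any side information, the prior and posterior nearly agree about most records. Bounded susceptibility shows that most records have little influence on our target. So some record has both properties. We reveal it and repeat. With $m$ comparable records left, a step costs the product of a small bias and an influence of order $1/m$, and the total is a harmonic sum. The errors do not compound, because we never reveal a record at a moment when its bias is large. To remove all assumptions on marginals, we count records by their variance. To remove $n$, we use a potential that also tracks the relative entropy remaining between posterior and prior.

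\paragraph{Related work.}
The closest earlier work is~\cite{GK}. Inferential privacy with side information is an instance of Pufferfish privacy~\cite{KM}, and for bits it is the Bayesian differential privacy of~\cite{YSN}. Song, Wang and Chaudhuri~\cite{SWC} obtain Pufferfish guarantees by calibrating noise to the \emph{largest} displacement in a coupling; see also~\cite{Ding}. Later variants assume bounds on the tails or higher moments of the displacement~\cite{CO,PBTB}. Bai et al.~\cite{Bai}, extending the Markov quilts of~\cite{SWC}, convert general differentially private mechanisms to Pufferfish ones when the records outside a small set jointly reveal little about the secret. Rebeschini and van Handel~\cite{RvH} extend Dobrushin's comparison theorem to conditions on blocks of sites. To our knowledge, no earlier result derives a multiplicative guarantee for general priors from expected displacements or from pairwise correlations alone.

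Our two parameters come from the theory of sampling. For bits, bounded $\chi$ is the $\ell_\infty$ form of spectral independence~\cite{ALO,KKS}. Bounded $W$ is the coupling independence of Chen and Zhang~\cite{CZ}, which has been used for deterministic counting~\cite{CFGZZ}, zero-freeness~\cite{SS} and local sampling~\cite{LWYZ} in spin systems on graphs.

Several of our tools have precedents. Revealing coordinates one at a time is a basic localization scheme~\cite{CE}, and with a random order it produces harmonic sums in~\cite{CLMM,CCLZ}. Garbe and Vondr\'ak~\cite{GV} choose the next coordinate adaptively in proving concentration for negatively dependent variables. Lemma~\ref{lem:conc} is a Chernoff bound in the spirit of~\cite{KKS}, and Lemma~\ref{lem:most} uses the standard duality between concentration and entropy~\cite{BG}. The main new ingredient is Theorem~\ref{thm:comp}.

\section{Defining Inferential Privacy with Side Information}\label{sec:def}

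A database is a tuple $x\in X^n$, where $X$ is a finite set. The prior $\mu$ is any distribution on $X^n$ other than a point mass. Lipschitz constants refer to the Hamming distance $d$. We write $\mu(f)$ for an expectation and $\KL{\pi}{\mu}$ for relative entropy. The Wasserstein distance $W_1(\mu,\mu')$ is the minimum of $\E\,d(x,x')$ over couplings of $\mu$ and $\mu'$.

\paragraph{Differential privacy.}
Let $0<\eps\le1$ and $\delta\ge0$. A mechanism $\M$ is $(\eps,\delta)$-differentially private if
\[
\Pr(\M(x)\in S)\le e^\eps\Pr(\M(x')\in S)+\delta
\]
for all sets of outcomes $S$ and all $x,x'\in X^n$ with $d(x,x')=1$. We omit $\delta$ when it is zero. Our bounds depend on $n$ and $\delta$ through the quantity
\begin{equation}\label{eq:k}
k=\min\{\,\eps n,\ \ln(1+2\eps/\delta)\,\},
\end{equation}
where $k=\eps n$ if $\delta=0$.

\paragraph{Inferential privacy.}
We allow the adversary to know, for each individual $i$, a set $R_i\subseteq X$ containing her record. A \emph{box} is a set $R=R_1\times\dots\times R_n$ with $\mu(R)>0$, and $\mu^R$ denotes $\mu$ conditioned on $R$. Two boxes are \emph{adjacent} if they differ in at most one factor.

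\begin{definition}
A mechanism $\M$ is $(\nu,\delta')$-\emph{inferentially private} for $\mu$ if
\begin{equation}\label{eq:ip}
\Pr(\M(x)\in S\mid x\in R)\le e^\nu\Pr(\M(x)\in S\mid x\in R')+\delta'
\end{equation}
for all $S$ and all adjacent boxes $R,R'$, where $x\sim\mu$. Again we omit $\delta'$ when it is zero.
\end{definition}

Taking $R=\{x_a=z_1\}$, $R'=\{x_a=z_0\}$ and $\delta'=0$ gives the definition of~\cite{GK}. Our upper bounds therefore apply to that definition too.

\begin{definition}
The \emph{susceptibility} and the \emph{coupling constant} of $\mu$ are
\[
\chi=\max_{R,R'}\ \sum_{i=1}^n d_{\mathrm{TV}}\big(\mu^R_i,\mu^{R'}_i\big),
\qquad
W=\max_{R,R'}\ W_1\big(\mu^R,\mu^{R'}\big).
\]
The maxima range over adjacent boxes, and $\mu^R_i$ is the marginal of $x_i$ under $\mu^R$.
\end{definition}

If $R$ and $R'$ differ in factor $a$, then $\mu^R$ and $\mu^{R'}$ are mixtures over the value of $x_a$. By convexity, in both definitions it suffices to consider the case where $R_a$ and $R'_a$ are distinct singletons. Clearly $1\le\chi\le W\le n$.

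\paragraph{From mechanisms to tilts.}
The \emph{tilt} of a distribution $\rho$ by a function $f$ on its support is the distribution proportional to $e^f\rho$. The next lemma reduces our problem to an additive estimate for tilts of distributions on bits.

\begin{lemma}\label{lem:red}
Let $\mu$ have parameters $\chi$ and $W$, and let $0<\nu\le1$. Suppose that
\[
|\pi(x_a)-\rho(x_a)|\le\nu/5
\]
for every bit $a$, whenever $\rho$ is a distribution on bit strings with susceptibility at most $6\chi$ and coupling constant at most $6W$, and $\pi$ is a tilt of $\rho$ by an $\eps$-Lipschitz function with $\KL{\pi}{\rho}\le k$. Then every $(\eps,\delta)$-differentially private mechanism is $(\nu,2\delta\nu/\eps)$-inferentially private for $\mu$.
\end{lemma}

\begin{proof}
Fix $S$ and adjacent boxes $R,R'$ with $R_a=\{z_1\}$ and $R'_a=\{z_0\}$, where $z_0\ne z_1$. Put
\[
\gamma=\frac{\delta}{e^\eps-1},\qquad p(x)=\Pr(\M(x)\in S)+\gamma .
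\]
Since $\delta+\gamma=e^\eps\gamma$, differential privacy says that $p(x)\le e^\eps p(x')$ for neighboring $x,x'$. If $p$ is identically zero there is nothing to prove. Otherwise $p$ is positive, $\ln p$ is $\eps$-Lipschitz, and $\ln(\max p/\min p)\le k$. Let $\rho=\frac12(\mu^R+\mu^{R'})$ and let $\pi$ be its tilt by $\ln p$. Then $\KL{\pi}{\rho}\le\max\ln(\pi/\rho)\le k$.

Encode $x$ by the bits $\mathbf 1[x_i=z]$, for $i\le n$ and $z\in X$. This doubles Hamming distances, so $\ln p$ remains $\eps$-Lipschitz. It also doubles the sum of the total variation distances between marginals. We now bound the parameters of the encoded $\rho$.

Two assignments to a set of bits that differ in one bit, and have positive probability under $\rho$, correspond to adjacent boxes $Q,Q'\subseteq R\cup R'$. On $R\cup R'$, the distribution $\rho$ is $\mu$ times a function of $x_a$. Hence $\rho^Q$ is a mixture of the distributions $\mu^{Q\cap\{x_a=z\}}$, and likewise for $Q'$. Any two components of these mixtures are joined by a chain of adjacent boxes
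\[
Q\cap\{x_a=z\},\qquad Q,\qquad Q',\qquad Q'\cap\{x_a=z'\}.
\]
By the triangle inequality and convexity, the encoded $\rho$ has parameters at most $6\chi$ and $6W$.

The bit $\mathbf 1[x_a=z_1]$ has mean $\frac12$ under $\rho$. By hypothesis it has mean $\frac12+b$ under $\pi$, with $|b|\le\nu/5\le\frac15$. Therefore
\[
\frac{\mu^R(p)}{\mu^{R'}(p)}=\frac{1+2b}{1-2b}\le e^{5|b|}\le e^\nu .
\]
This is~\eqref{eq:ip} with $\delta'=\gamma(e^\nu-1)\le2\delta\nu/\eps$.
\end{proof}

\section{Bounded Susceptibility Distributions}\label{sec:chi}

Susceptibility involves only two records at a time, while a mechanism may compute any function of the whole database. In this section we show that the former nevertheless controls the latter.

\begin{theorem}\label{thm:chi}
There is an absolute constant $C$ with the following property. Let $\mu$ be any prior, with susceptibility $\chi$. Let $k$ be given by~\eqref{eq:k}, and put
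\[
\nu=C\chi^2\sqrt{\eps}\,\ln(2+k/\eps).
\]
If $\nu\le1$, then every $(\eps,\delta)$-differentially private mechanism is $(\nu,2\delta\nu/\eps)$-inferentially private for $\mu$.
\end{theorem}

In view of Lemma~\ref{lem:red}, we work with a distribution $\rho$ on $\{0,1\}^N$ whose susceptibility is at most $\chi$, where $\chi\ge1$. A \emph{restriction} of $\rho$ is its conditional distribution $\sigma=\rho^\tau$ given a partial assignment $\tau$ of positive probability. For a restriction $\sigma$, put
\[
v_i=\Var_\sigma(x_i),\qquad V(\sigma)=\sum_i v_i .
\]
Call bit $i$ \emph{free} if $v_i>0$. Once a free bit $i$ has been chosen, $\sigma^0$ and $\sigma^1$ denote $\sigma$ conditioned on its two values. Each has fewer free bits than $\sigma$. For every function $\phi$,
\begin{equation}\label{eq:cov}
\Cov_\sigma(x_i,\phi)=v_i\big(\sigma^1(\phi)-\sigma^0(\phi)\big),
\qquad\text{and}\qquad
\sum_j|\sigma^1(x_j)-\sigma^0(x_j)|\le\chi .
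\end{equation}
We use $V$ to measure how much of the database is still unknown. It satisfies
\begin{equation}\label{eq:V}
\sum_{z\in\{0,1\}}\sigma(x_i=z)\,V(\sigma^z)\le V(\sigma)-v_i,
\qquad
|V(\sigma^1)-V(\sigma^0)|\le\chi .
\end{equation}
The first inequality holds because conditioning does not increase any variance on average, and it removes the variance of $x_i$. The second holds because $m\mapsto m(1-m)$ is $1$-Lipschitz on $[0,1]$.

\begin{lemma}\label{lem:conc}
Suppose $|\sigma^1(\phi)-\sigma^0(\phi)|\le L$ for every restriction $\sigma$ and every free bit, where $L\le1/(4\chi)$. Then every restriction satisfies
\[
\ln\sigma\big(e^{\phi-\sigma(\phi)}\big)\le4L^2V(\sigma).
\]
\end{lemma}

\begin{proof}
We use induction on the number of free bits. If there are none, both sides vanish. Otherwise choose a free bit $i$ and let $z$ be its value under $\sigma$. Put $\theta=4L^2$ and
\[
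Y=\sigma^z(\phi)-\sigma(\phi)+\theta V(\sigma^z).
\]
By induction, $\sigma(e^{\phi-\sigma(\phi)})\le\E e^Y$. By~\eqref{eq:V}, we have $\E Y\le\theta(V(\sigma)-v_i)$, and the two values of $Y$ differ by at most $L+\theta\chi\le2L\le1$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
\E e^{Y-\E Y}\le1+\Var Y\le1+\theta v_i .
\]
Hence $\E e^Y\le e^{\theta V(\sigma)}$.
\end{proof}

We combine this lemma with the entropy inequality
\begin{equation}\label{eq:ent}
\pi(\phi)-\sigma(\phi)\le\KL{\pi}{\sigma}+\ln\sigma\big(e^{\phi-\sigma(\phi)}\big)
\end{equation}
to bound the change in the marginals on average.

\begin{lemma}\label{lem:most}
Let $\sigma$ be a restriction and $\pi$ a distribution with the same support. For $0<\lambda\le1/(4\chi^2)$,
\[
\sum_i|\pi(x_i)-\sigma(x_i)|\le\frac{\KL{\pi}{\sigma}}{\lambda}+4\lambda\chi^2V(\sigma).
\]
\end{lemma}

\begin{proof}
Take $\phi(x)=\lambda\sum_i\sgn\big(\pi(x_i)-\sigma(x_i)\big)\,x_i$ in~\eqref{eq:ent}. By~\eqref{eq:cov}, Lemma~\ref{lem:conc} applies with $L=\lambda\chi$.
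\end{proof}

The next theorem passes from the average bit to every bit. Like Dobrushin's comparison theorem, it bounds the difference between the marginals of two distributions in terms of their conditional distributions. Here $\chi$ may be any number, and no bound on the correlations of $\pi$ is required.

\begin{theorem}[Comparison theorem]\label{thm:comp}
Let $\pi$ have the same support as $\rho$, and let $0<\kappa\le1/(256\chi^4)$. Suppose that
\[
\KL{\pi^\tau}{\rho^\tau}\le\kappa\,V(\rho^\tau)
\]
for every partial assignment $\tau$ of positive probability. Then for every bit $a$ and every $u\ge0$,
\[
|\pi(x_a)-\rho(x_a)|\le96\chi^2\sqrt\kappa\,\ln\Big(4+\frac{4\KL{\pi}{\rho}}{\kappa(u+1)}\Big)+\eta(u),
\]
where $\eta(u)=\max\{|\pi^\tau(x_a)-\rho^\tau(x_a)|:V(\rho^\tau)\le u\}$. In particular, the last term vanishes when $u=0$.
\end{theorem}

\begin{proof}
For a partial assignment $\tau$, write
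\[
V=V(\rho^\tau),\qquad D=\KL{\pi^\tau}{\rho^\tau},\qquad b_i=\pi^\tau(x_i)-\rho^\tau(x_i),
\]
and set $s=V+u+1$ and $t=D/\kappa+u+1$. We display the dependence on $\tau$ when needed. By hypothesis, $u+1\le t\le s$. Define the potential
\[
\Psi(s,t)=-2\ln\big(s^{-1/2}+t^{-1/2}\big)-\ln\frac{u+1}{4}.
\]
It is increasing in each variable. It is jointly concave on $(0,\infty)^2$, because a sum of log-convex functions is log-convex. For $u+1\le t\le s$,
\begin{equation}\label{eq:psi}
0\le\Psi\le\ln\frac{4t}{u+1},
\qquad
\frac{\partial\Psi}{\partial s}=\frac{s^{-3/2}}{s^{-1/2}+t^{-1/2}}\ge\frac1{2s}\sqrt{\frac ts}.
\end{equation}
Write $\Psi(\tau)$ for $\Psi(s(\tau),t(\tau))$. We prove by induction on the number of free bits that
\begin{equation}\label{eq:claim}
|b_a(\tau)|\le96\chi^2\sqrt\kappa\;\Psi(\tau)+\eta(u).
\end{equation}
The theorem follows by taking $\tau$ empty. The claim is immediate if $V\le u$ or $D=0$, so assume $V>u$ and $D>0$.

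\emph{Choosing a bit.} Let $c_i=|\Cov_{\rho^\tau}(x_a,x_i)|$. Equation~\eqref{eq:cov} and $v_a\le\frac14$ give $\sum_ic_i\le\chi/4$. Lemma~\ref{lem:most} applies with $\lambda=\sqrt{D/V}/(2\chi)$, since $D/V\le\kappa$, and gives $\sum_i|b_i|\le4\chi\sqrt{VD}$. Hence
\[
\sum_{i\text{ free}}\Big(\frac{4c_i}{\chi}+\frac{|b_i|}{4\chi\sqrt{VD}}\Big)\le2=\sum_{i\text{ free}}\frac{2v_i}{V}.
\]
So some free bit $i$ satisfies both
\begin{equation}\label{eq:good}
\frac{c_i}{v_i}\le\frac{\chi}{2V}
\qquad\text{and}\qquad
|b_i|\le8\chi v_i\sqrt{\frac DV}\le8\chi\sqrt\kappa\,v_i\sqrt{\frac ts}.
\end{equation}
The last step holds because $(D/\kappa)/V\le1$, so adding $u+1$ to its numerator and denominator cannot decrease it. Draw the value $z$ of $x_i$ from $\pi^\tau$, and let $\tau z$ be the extended assignment. Below, $\E$ denotes the average over $z$.

\emph{The cost of revealing it.} We have $\E\,\pi^{\tau z}(x_a)=\pi^\tau(x_a)$, and so
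\[
b_a(\tau)-\E\,b_a(\tau z)=\E\,\rho^{\tau z}(x_a)-\rho^\tau(x_a)
=b_i\big(\rho^{\tau1}(x_a)-\rho^{\tau0}(x_a)\big).
\]
The last factor has absolute value $c_i/v_i\le\min\{1,\chi/(2V)\}$. This is at most $3\chi/s$: since $u<V$, we have $s\le3V$ when $V\ge1$, and $s\le3$ otherwise. Thus
\begin{equation}\label{eq:cost}
|b_a(\tau)|\le\E\,|b_a(\tau z)|+24\chi^2\sqrt\kappa\,\frac{v_i}{s}\sqrt{\frac ts}.
\end{equation}

\emph{The drop in potential.} The chain rule for relative entropy gives $\E\,D(\tau z)\le D$. The laws of $x_i$ under $\pi^\tau$ and $\rho^\tau$ differ by $|b_i|$ in total variation. So~\eqref{eq:V} and~\eqref{eq:good} give
\[
\E\,V(\tau z)\le V-v_i+\chi|b_i|\le V-v_i+8\chi^2\sqrt\kappa\,v_i\le V-v_i/2 .
\]
By concavity, monotonicity and~\eqref{eq:psi},
\begin{equation}\label{eq:drop}
\E\,\Psi(\tau z)\le\Psi(s-v_i/2,\,t)\le\Psi(\tau)-\frac{v_i}{4s}\sqrt{\frac ts}.
\end{equation}
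Insert the induction hypothesis for $\tau z$ into~\eqref{eq:cost}, and then apply~\eqref{eq:drop}. The terms containing $v_i$ cancel, which proves~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $\pi$ be the tilt of $\rho$ by an $\eps$-Lipschitz function $f$, and suppose that $6\eps\le1/(256\chi^4)$. We check the hypothesis of Theorem~\ref{thm:comp} with $\kappa=6\eps$, keeping the notation of its proof.

For every $\tau$, the distribution $\pi^\tau$ is the tilt of $\rho^\tau$ by $f$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
D=\pi^\tau(f)-\ln\rho^\tau(e^f)\le\pi^\tau(f)-\rho^\tau(f).
\end{equation}
Independent samples from $\pi^\tau$ and $\rho^\tau$ disagree at bit $i$ with probability at most $2v_i+|b_i|$. Using Lemma~\ref{lem:most} with $\lambda=1/(4\chi^2)$, we find
\[
D\le\eps\Big(2V+\sum_i|b_i|\Big)\le\eps\,(3V+4\chi^2D)\le3\eps V+D/2 .
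\]
So $D\le6\eps V$. Theorem~\ref{thm:comp} with $u=0$ now gives
\[
|\pi(x_a)-\rho(x_a)|\le96\chi^2\sqrt{6\eps}\,\ln\big(4+\KL{\pi}{\rho}/\eps\big).
\]
Finally, replace $\chi$ by $6\chi$ and apply Lemma~\ref{lem:red}. If $C$ is large enough, then $\nu\le1$ implies the condition we imposed on $\eps$, and the bound above is at most $\nu/5$ whenever $\KL{\pi}{\rho}\le k$.
\end{proof}

We close the section with the lower bounds. They use the same tail event as the analysis of the noisy sum in~\cite{GK}. A \emph{count} is a function of the form $\#\{i:x_i\in A_i\}$, where $A_i\subseteq X$.

\begin{lemma}\label{lem:lower}
Fix $\mu$. There is a count $\phi$ such that releasing $\phi(x)$ with Laplace noise of scale $1/\eps$ is $\nu$-inferentially private only if $\nu\ge\chi\eps-O(\eps^2)$ as $\eps\to0$. There is a $1$-Lipschitz $\phi$ for which the same holds with $W$ in place of $\chi$. Both mechanisms are $\eps$-differentially private. The implied constants may depend on $n$.
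\end{lemma}

\begin{proof}
For $1$-Lipschitz $\phi$ this is the usual Laplace mechanism. Its output lies in $S=[\max\phi,\infty)$ with probability $\frac12e^{\eps(\phi(x)-\max\phi)}$. So for any box $R$,
\begin{equation}\label{eq:lap}
\Pr(\M(x)\in S\mid x\in R)=\tfrac12+\tfrac\eps2\big(\mu^R(\phi)-\max\phi\big)+O(\eps^2).
\end{equation}
Thus $\nu\ge\eps(\mu^R(\phi)-\mu^{R'}(\phi))-O(\eps^2)$ for all adjacent $R,R'$. The largest value of $\mu^R(\phi)-\mu^{R'}(\phi)$ over counts is $\sum_id_{\mathrm{TV}}(\mu^R_i,\mu^{R'}_i)$. Its largest value over $1$-Lipschitz functions is $W_1(\mu^R,\mu^{R'})$, by Kantorovich duality.
\end{proof}

\begin{remark}
Theorem~\ref{thm:chi} applies to priors with global constraints and with correlations of both signs. For instance, Alimohammadi et al.~\cite{AASV} bound $\chi$ by a constant when the generating polynomial of a prior on bits is homogeneous and has no zeros in a fixed sector around the positive real axis. Their examples include fixed-size determinantal processes with a nonsymmetric kernel $L$ satisfying $L+L^{\mathsf T}\succeq0$. They also include homogeneous strongly Rayleigh distributions conditioned on the exact totals of a bounded number of disjoint groups. For all these priors we obtain $\nu=O(\sqrt\eps\log n)$.
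\end{remark}

\section{Coupling Independent Distributions}\label{sec:W}

By Lemma~\ref{lem:lower}, a guarantee proportional to $\eps$ requires the coupling constant to be small. We now show that this is also enough.

\begin{theorem}\label{thm:W}
There is an absolute constant $C$ with the following property. Let $\mu$ be any prior, with susceptibility $\chi$ and coupling constant $W$. Let $k$ be given by~\eqref{eq:k}, and put
\[
\nu=C\chi^2W\,\eps\,\ln(2+k).
\]
If $\nu\le1$, then every $(\eps,\delta)$-differentially private mechanism is $(\nu,2\delta\nu/\eps)$-inferentially private for $\mu$.
\end{theorem}

The coupling constant enters the proof twice. It improves the entropy bound from order $\eps V$ to order $W^2\eps^2V$. It also lets us stop revealing bits once the fluctuations of $f$ are of constant order.

\begin{proof}
Let $\rho$ be a distribution on $\{0,1\}^N$ with parameters at most $\chi\ge1$ and $W\ge1$, and fix a bit $a$. For a restriction $\sigma$ and a number $w>0$, a \emph{$w$-tilt} of $\sigma$ is its tilt by a $(w/W)$-Lipschitz function. We may assume that this function is defined on all of $\{0,1\}^N$, since Lipschitz functions extend with the same constant. We will prove that every $w$-tilt $\pi$ of every restriction $\sigma$ satisfies
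\begin{equation}\label{eq:goal}
|\pi(x_a)-\sigma(x_a)|\le\chi^2w\,\Big(384\ln\big(4+25\KL{\pi}{\sigma}\big)+2700\Big).
\end{equation}
The theorem follows from Lemma~\ref{lem:red}, on taking $\sigma=\rho$ and $w=W\eps$ and then replacing $\chi,W$ by $6\chi,6W$.

\emph{Step 1: the entropy of a tilt.} Let $\pi$ be the tilt of $\sigma$ by a $(w/W)$-Lipschitz function $f$, where $w\le1/(64\chi^2)$. In any restriction, switching the value of a free bit changes the conditional mean of $f$ by at most $w$. Apply Lemma~\ref{lem:conc} to $2f$, and use~\eqref{eq:jensen} and~\eqref{eq:ent}. This gives
\[
2\KL{\pi}{\sigma}\le2\big(\pi(f)-\sigma(f)\big)\le\KL{\pi}{\sigma}+16w^2V(\sigma),
\]
and therefore
\begin{equation}\label{eq:KLW}
\KL{\pi}{\sigma}\le16w^2V(\sigma).
\end{equation}

\emph{Step 2: reduction to small variance.} Let $H$ be the supremum of $|\pi(x_a)-\sigma(x_a)|/w$ over all $w>0$, all restrictions $\sigma$ with $w^2V(\sigma)\le1/100$, and all $w$-tilts $\pi$ of $\sigma$. It is finite, because the numerator is at most $\min\{1,e^{wN}-1\}$. We claim that every $w$-tilt of every restriction satisfies
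\begin{equation}\label{eq:withH}
|\pi(x_a)-\sigma(x_a)|\le384\chi^2w\ln\big(4+25\KL{\pi}{\sigma}\big)+Hw .
\end{equation}
If $w>1/(64\chi^2)$, the right side exceeds $1$. Otherwise apply Theorem~\ref{thm:comp} to $\sigma$ and $\pi$, with $\kappa=16w^2$ and $u=1/(100w^2)$. Its hypothesis holds by~\eqref{eq:KLW}, and $\eta(u)\le Hw$ by the definition of $H$.

In particular,
\begin{equation}\label{eq:medium}
|\pi(x_a)-\sigma(x_a)|\le(2600\chi^2+H)\,w
\qquad\text{whenever }w^2V(\sigma)\le2 .
\end{equation}
Again this is trivial for $w>1/(64\chi^2)$. For smaller $w$, inequality~\eqref{eq:KLW} gives $\KL{\pi}{\sigma}\le32$, and $384\ln804<2600$.

\emph{Step 3: bounding $H$.} Let $\pi$ be the tilt of $\sigma$ by a $(w/W)$-Lipschitz function $f$, where $w^2V(\sigma)\le1/100$. If $w>1/(40\chi)$, then $|\pi(x_a)-\sigma(x_a)|\le40\chi w$ trivially. So assume $w\le1/(40\chi)$. Normalize $\sigma(f)=0$. Then $\sigma(e^f)\ge1$, and
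\[
|\pi(x_a)-\sigma(x_a)|=\frac{|\Cov_\sigma(x_a,e^f)|}{\sigma(e^f)}\le|\Cov_\sigma(x_a,e^f)| .
\]
Write $e^f=\min\{e^f,e\}+r$, where $r=(e^f-e)_+$. The first term is $(ew/W)$-Lipschitz. By~\eqref{eq:cov}, its covariance with $x_a$ is at most $ew/4\le w$ in absolute value.

We treat $r$ as the difference of two positive functions of small mass. Let $q=e^{10f-9}$. Then $0\le r\le q$, and Lemma~\ref{lem:conc} with $L=10w$ gives
\[
\sigma(q)\le\exp\big(-9+400w^2V(\sigma)\big)\le e^{-5}.
\]
The function $h(y)=e^{10y-9}+(e^y-e)_+$ is continuous and satisfies $0\le h'\le11h$ for $y\ne1$. Hence $\ln(q+r)=\ln h(f)$ is $(11w/W)$-Lipschitz, and so is $\ln q$. Since $(11w)^2V(\sigma)\le2$, inequality~\eqref{eq:medium} applies to both of these tilts, with $11w$ in place of $w$. It follows that
\begin{align*}
|\Cov_\sigma(x_a,r)|
&\le|\Cov_\sigma(x_a,q+r)|+|\Cov_\sigma(x_a,q)|\\
&\le\big(\sigma(q+r)+\sigma(q)\big)\cdot11w\,(2600\chi^2+H)\\
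&\le33e^{-5}\,w\,(2600\chi^2+H)\ \le\ \tfrac12w\,(2600\chi^2+H).
\end{align*}
Taking the supremum over both ranges of $w$ gives $H\le40\chi+\frac12(2600\chi^2+H)$. As $H$ is finite, $H\le2700\chi^2$. Substituting this into~\eqref{eq:withH} proves~\eqref{eq:goal}.
\end{proof}

We can now say which priors allow an inferential guarantee to be deduced from a differential one. Let $K(\mu)$ be the infimum of all $K\ge1$ such that, for every $\eps\le1/K$, every $\eps$-differentially private mechanism is $K\eps$-inferentially private for $\mu$.

\begin{corollary}\label{cor:char}
\leavevmode
\begin{enumerate}
\item[(a)] Every prior satisfies $W\le K(\mu)\le CW^3\ln(2+n)$, for an absolute constant $C$.
\item[(b)] Let $\mathcal D$ be a family of priors, with arbitrary numbers of records and arbitrary finite alphabets. The coupling constant is bounded on $\mathcal D$ if and only if there is a constant $K$ with the following property. For all $\mu\in\mathcal D$, $0<\eps\le1$ and $\delta>0$ such that
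\[
\nu:=K\eps\ln\big(2+\ln(1+2\eps/\delta)\big)\le1,
\]
every $(\eps,\delta)$-differentially private mechanism is $(\nu,2\delta\nu/\eps)$-inferentially private for $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:W} and $\chi\le W$ give the upper bound in (a) and the forward implication in (b). Lemma~\ref{lem:lower} gives the lower bound in (a).

For the converse in (b), fix $\mu\in\mathcal D$. Choose adjacent boxes and a $1$-Lipschitz $\phi$ with $\mu^R(\phi)-\mu^{R'}(\phi)=W$. Apply the guarantee to the Laplace mechanism for $\phi$, with $\delta=\eps\to0$. By~\eqref{eq:lap}, we get $\eps W/2\le\nu/2+2\nu+O(\eps^2)$. Hence $W\le5K\ln(2+\ln3)<6K$.
\end{proof}

\begin{remark}
Even for pure differential privacy, the factor $\ln n$ matters only on extremely unlikely events. An $\eps$-differentially private mechanism is $(\eps,\beta\eps)$-differentially private for every $\beta>0$. Let $\nu=C\chi^2W\eps\ln(2+\ln(1+2/\beta))$, and suppose $\nu\le1$. By Theorem~\ref{thm:W}, every set of outcomes with probability at least $\beta$ given $R'$ has likelihood ratio at most $e^\nu+2\nu\le e^{3\nu}$, whatever the size of the database.
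\end{remark}

\begin{remark}
Known bounds on coupling independence for bits now yield privacy guarantees. For example, $W$ is bounded for the hard-core model on graphs of any degree, provided the activity is below the tree uniqueness threshold by a fixed proportion~\cite{CF}. Moreover, deleting coordinates cannot increase $\chi$ or $W$. So the guarantees persist when the database holds only the observed part of a larger model, although that part usually has no Markov structure.

A bound on $W$ is much weaker than a bound on the largest displacement. Suppose that Alice's bit being $0$ forces all bits to be $0$, and that otherwise each other bit is $1$ independently with probability $1/n$. Then $W\le3$. However, every coupling of the two cases disagrees on all $n$ records with positive probability.
\end{remark}

\begin{remark}
One might hope that $W$ is bounded by a function of $\chi$, so that noisy counts would always be the worst mechanisms up to a factor independent of $n$. This is false. Appendix~\ref{app:sep} constructs priors with $\chi=O(1)$ and $W=\Omega(\sqrt{\log n})$.
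\end{remark}

\section{Conclusion}

Up to a cube and a logarithm, the coupling constant determines how much of a differential privacy guarantee survives an arbitrary prior. Three questions remain.

\medskip\noindent
{\bf The logarithm and the cube:} Is $K(\mu)$ bounded by a function of $W$ alone, and perhaps even by $O(W)$? We know no example that rules this out.

\medskip\noindent
{\bf Pairwise correlations:} Is $W$ at most polynomial in $\chi$ and $\log n$? If so, Theorem~\ref{thm:W} would give a version of Theorem~\ref{thm:chi} that is linear in $\eps$.

\medskip\noindent
{\bf Weaker adversaries:} For non-binary data, our parameters and our guarantees both allow the adversary partial knowledge of a record. What is the right characterization if each record is either known exactly or not at all?

\appendix

\section{Appendix to \S\ref{sec:W}: Coupling Independent Distributions}\label{app:sep}

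We show that the two parameters can be far apart. In the example, one bit is correlated with the sum of the others at many frequencies. Under any given side information a count detects only a bounded number of these frequencies, whereas a Lipschitz function can use them all.

\begin{proposition}
For infinitely many $n$ there is a prior on $n+1$ bits with $\chi=O(1)$ and $W=\Omega(\sqrt{\log n})$.
\end{proposition}

\begin{proof}
For an integer $r\ge1$, let $M=8^r$, $n=M^3$ and $\omega_\ell=2\pi/8^\ell$. Define the $M$-periodic functions
\[
G(s)=\frac12\sum_{\ell=1}^r\cos(\omega_\ell s),\qquad g(s)=G(s)-G(s-1).
\]
Then $|g|\le\frac12\sum_\ell\omega_\ell<\frac12$. For bits $x_0,\dots,x_n$, write $\xi_j=2x_j-1$ and $s=x_1+\dots+x_n$. The prior is
\[
\mu(x)=2^{-(n+1)}\big(1+\xi_0\,g(s)\big).
\]

\emph{Susceptibility.} Fix all but $m$ of the bits $x_1,\dots,x_n$. The case $m=0$ is trivial, so let $m\ge1$, and let $\E$ be the uniform average over the remaining bits. For a set $J$ of one or two of these bits, and $0<\omega\le\pi/4$,
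\[
\Big|\E\Big[e^{\mathrm i\omega s}\prod_{j\in J}\xi_j\Big]\Big|
=\sin(\omega/2)^{|J|}\cos(\omega/2)^{m-|J|}\le\omega\,e^{-(m-2)\omega^2/8}.
\]
The function $g$ is the real part of $\frac12\sum_\ell(1-e^{-\mathrm i\omega_\ell})e^{\mathrm i\omega_\ell s}$. Therefore
\[
\Big|\E\Big[g\prod_{j\in J}\xi_j\Big]\Big|\le\sum_\ell\omega_\ell^2\,e^{-(m-2)\omega_\ell^2/8}=O(1/m),
\]
because the numbers $m\omega_\ell^2$ form a geometric progression.

If $x_0$ is not fixed, the other $m$ bits are independent and uniform, and $\Cov(\xi_0,\xi_j)=\E[g\xi_j]$. If $x_0$ is fixed, those bits have density $(1\pm g)/(1\pm\E g)$ with respect to the uniform distribution. In both cases every covariance between distinct free bits is $O(1/m)$. Any two values of $\mu$ are within a factor of $3$, so every free bit has variance at least $3/16$. By the identity in~\eqref{eq:cov}, $\chi=O(1)$.

\emph{Coupling constant.} Let $\avg{\cdot}$ denote the uniform average over $s$ modulo $M$, so that $\avg G=\avg g=0$. Define $\phi$ by $\phi(0)=0$ and
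\[
\phi(s)-\phi(s+1)=\tfrac12\big(\sgn G(s)-\avg{\sgn G}\big).
\]
This function is $1$-Lipschitz and $M$-periodic, and $|\phi|\le M$. Summation by parts gives $\avg{g\phi}=\frac12\avg{|G|}$.

Expand $G=\frac14\sum_{\ell}(e^{\mathrm i\omega_\ell s}+e^{-\mathrm i\omega_\ell s})$. A signed sum of four of the $\omega_\ell$ has absolute value at most $\pi$, so it is a multiple of $2\pi$ only if it is zero. Since the frequencies have ratio $8$, this happens only if its terms cancel in pairs. Hence $\avg{G^2}=r/8$ and $\avg{G^4}\le3(2r)^2/4^4=3r^2/64$. By H\"older's inequality,
\[
\avg{|G|}\ge\frac{\avg{G^2}^{3/2}}{\avg{G^4}^{1/2}}\ge\sqrt{r/24}.
\]
For uniform $x_1,\dots,x_n$, Fourier inversion shows that $s$ modulo $M$ is within total variation distance $M\cos(\pi/M)^n\le Me^{-4M}$ of uniform. As $r\to\infty$, it follows that
\[
W\ge\mu\big(\phi(s)\mid x_0=1\big)-\mu\big(\phi(s)\mid x_0=0\big)=2\avg{g\phi}+o(1)\ge\sqrt{r/24}-o(1).
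\]
Since $r=\Theta(\log n)$, the proposition follows.
\end{proof}

\end{document}
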